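\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zee}{\mathbb{Z}}
\newcommand{\arr}{\mathbb{R}}
\newcommand{\que}{\mathbb{Q}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Knotted surfaces and the slice-Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark, extending a theorem of Fintushel and Stern, showed that a symplectic surface of genus $g\geq 1$ with simply-connected complement and self-intersection at least $2-2g$ has infinitely many smoothly distinct, topologically equivalent copies. We give a short proof, which also shows that the bound on the self-intersection is unnecessary.

The exterior of a surface obtained by rim surgery with a fibered knot is shown to be a weak symplectic filling of one contact structure in two different ways. The slice-Bennequin inequality then gives a genus bound in the exterior that grows with the genus of the knot. No Floer homology is used.
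\end{abstract}

\maketitle

\section{Introduction}

Rim surgery, due to Fintushel and Stern \cite{FSrim,FSaddend}, alters a surface $\Sigma$ in a 4-manifold $X$ by tying a knot $K\subset S^3$ into it all along a curve $c\subset\Sigma$. If $X\setminus\Sigma$ is simply connected, the new surface $\Sigma_K$ is topologically equivalent to the old one, and the problem is to tell the two apart smoothly. Fintushel and Stern did this for symplectic surfaces with $\Sigma.\Sigma\geq 0$ by means of Seiberg-Witten invariants. Mark \cite{mark} reached the range $\Sigma.\Sigma\geq 2-2g$, where $g$ is the genus, and asked what happens below it. His proof develops surgery formulas for relative Ozsv\'ath-Szab\'o invariants, computes the twisted Floer homology of circle bundles, and follows a relative invariant through a blowup.

This note gives a direct argument in which the self-intersection plays no part.

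\begin{theorem}\label{mainthm}
Let $\Sigma_0$ be a closed connected symplectic surface in a closed symplectic 4-manifold $(X,\omega)$, and suppose that
\begin{itemize}
\item the genus of $\Sigma_0$ is at least $1$, and
\item $\pi_1(X\setminus\Sigma_0)=1$.
\end{itemize}
Then $X$ contains smooth surfaces $\Sigma_1,\Sigma_2,\ldots$ in the homology class of $\Sigma_0$ such that the pairs $(X,\Sigma_n)$, $n\geq 0$, are all homeomorphic, and no two of them are diffeomorphic.
\end{theorem}

With the added hypothesis $\Sigma_0.\Sigma_0\geq 2-2g$ this is \cite[Theorem 1.1]{mark}. To our knowledge the remaining cases are new. Diffeomorphisms are not required to preserve any orientations.

We distinguish the surfaces by looking at what their curves bound. The exterior of a closed oriented surface $S\subset X$ has as its boundary a circle bundle $p$ over $S$. A {\it membrane} for $S$ is a compact, connected, oriented surface $F$, smoothly and properly embedded in the exterior, whose boundary is mapped diffeomorphically by $p$ onto a simple closed curve $a\subset S$. We say that $F$ {\it lies over} $a$. The torus $p^{-1}(a)$ frames $\partial F$, and we write $e(F)$ for the self-intersection of $F$ relative to this framing.

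\begin{theorem}\label{membranethm}
Let $\Sigma=\Sigma_0$ be as in Theorem \ref{mainthm}, and let $\Sigma_K$ be obtained by rim surgery along a nonseparating curve $c$ using a fibered knot $K$ of genus $h$. If $F$ is a membrane for $\Sigma_K$ lying over a curve $a$ with $a.c\neq 0$, then
\[
\chi(F)+e(F)\leq -2h\,|a.c|.
\]
\end{theorem}

Any one surface has finitely many membranes lying over a basis for its first homology. By Theorem \ref{membranethm} it therefore cannot be equivalent to $\Sigma_K$ once $h$ is large, and this gives Theorem \ref{mainthm}.

\subsection*{Outline of proof of Theorem \ref{membranethm}}
The exterior $Z_K$ of $\Sigma_K$ comes from the exterior $Z$ of $\Sigma$ by surgery on a torus $T$, which is Lagrangian and is homologically essential in $Z$. A small perturbation of $\omega$ on $Z$ therefore makes $T$ symplectic, with either orientation we like. There are two things to show.
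\begin{enumerate}
\item[i)] Both perturbed forms can be made weak fillings of a single contact structure on $\partial Z$ for which $\partial F$ is Legendrian.
\item[ii)] Both forms survive the surgery, after which they assign to $F$ rotation numbers that differ by $4h\,|a.c|$.
\end{enumerate}
One of the two rotation numbers is then large, and the slice-Bennequin inequality for weak fillings finishes the proof. That inequality is our only input from gauge theory. The Euler number of the circle bundle $\partial Z$ is irrelevant to (i), because all of the curvature of the wrong sign can be concentrated in an annulus around $a$.

Each ingredient has a history. That surgery with a fibered knot is a symplectic operation was observed by Fintushel and Stern \cite{FSknot}, using the constructions of Thurston \cite{thurston} and Gompf \cite{gompf}; the perturbation of Lagrangian tori is also from \cite{gompf}. Reversing the symplectic orientation of a torus to obtain two different Chern classes is the device of McMullen and Taubes \cite{MT} and Smith \cite{smith}. The contact forms in (i) adapt Giroux's weakly fillable structures on $T^3$ \cite{giroux}, and Niederkr\"uger and Wendl \cite{NW} have shown more generally that weak fillings tolerate twisting along symplectic pre-Lagrangian tori. Adjunction inequalities have been used to distinguish knotted surfaces, for instance by Hayden \cite{hayden}, and genus bounds for a basis of homology have been used to distinguish infinite families of 4-manifolds, for instance by Yasui \cite{yasui}. What we add is the combination of these ideas in Theorem \ref{membranethm}.

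\begin{remark}
Our method applies to fibered knots and sees only their genus. The invariants in \cite{FSaddend,mark}, and in the recent work of Baykur and Sunukjian \cite{BS} on surfaces of nonnegative square, involve the whole Alexander polynomial. Where they apply they give finer information about individual surfaces $\Sigma_K$, which Theorem \ref{mainthm} does not require.
\end{remark}

\subsection*{Organization}
Section \ref{backgroundsec} fixes notation and states the two outside theorems on which we rely. Points (ii) and (i) are the subjects of Sections \ref{surgerysec} and \ref{contactsec} respectively, and Section \ref{membranesec} proves Theorems \ref{membranethm} and \ref{mainthm}.

\section{Background and Preliminary Results}\label{backgroundsec}

Throughout, $(X,\omega)$ and $\Sigma=\Sigma_0$ satisfy the hypotheses of Theorem \ref{mainthm}.

\subsection{Rim surgery}
By the symplectic neighborhood theorem, $\Sigma$ has a disk bundle neighborhood in which $\omega$ restricts to each circle bundle of constant radius as the pullback of an area form on $\Sigma$. Scale the radius of this neighborhood to be $1$. Let $Z$ be the complement of the open disk bundle of radius $1/4$, and let $p:Y=\partial Z\to\Sigma$ be the projection.

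Fix a nonseparating simple closed curve $c\subset\Sigma$. Trivializing the disk bundle over an annulus around $c$ gives a region $S^1\times B$, where $B=[-1,1]\times D^2$. It meets $\Sigma$ in $S^1\times I$, where $I=[-1,1]\times 0$. Let $U\subset 0\times D^2$ be the circle of radius $1/2$. The {\it rim torus} $T=S^1\times U$ lies in the interior of $Z$ and is parallel to $p^{-1}(c)$. It is Lagrangian, since it is the preimage of a curve in a circle bundle of constant radius.

Take a thin tubular neighborhood $U\times D\subset B$ with the zero framing, and let $E_K$ be the exterior of a knot $K\subset S^3$. Replace $U\times D$ by $E_K$, matching the longitude of $K$ with $pt\times\partial D$ and the meridian with $U\times pt$. The result is diffeomorphic to $B$ relative to the boundary, and $I$ becomes an arc knotted like $K$. Doing this in every slice of $S^1\times B$ thus returns the manifold $X$, with $\Sigma$ replaced by a surface $\Sigma_K$. Its exterior is
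\[
Z_K=Z^\circ\cup(S^1\times E_K),\qquad\text{where } Z^\circ=Z\setminus\Int(T\times D).
\]
The construction identifies $\Sigma_K$ with $\Sigma$, and the circle bundle $\partial Z_K\to\Sigma_K$ with $p:Y\to\Sigma$.

\begin{lemma}[\cite{FSrim}]\label{toplemma}
The surface $\Sigma_K$ is homologous to $\Sigma$ and has simply-connected complement, and $(X,\Sigma_K)$ is homeomorphic to $(X,\Sigma)$.
\end{lemma}

\begin{proof}
The two surfaces differ by a cycle in $S^1\times B$, and $H_2(S^1\times B)=0$. As $B\setminus I$ deformation retracts to $\partial B\setminus\partial I$, the part of $X\setminus\Sigma$ outside $S^1\times\Int B$ is simply connected. By van Kampen's theorem, $\pi_1(X\setminus\Sigma_K)$ is the quotient of $\zee\times\pi_1(E_K)$ by the normal closure of $\zee$ and a meridian, which is trivial. The manifold $X$ is simply connected because $X\setminus\Sigma$ is. Now apply Boyer's theorem \cite[Theorem F]{boyer} (see also \cite{sunukjian}): in a closed simply-connected 4-manifold, homologous closed oriented surfaces of the same genus with simply-connected complements are topologically isotopic.
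\end{proof}

\subsection{Weak fillings}
Let $(W,\Omega)$ be a compact connected symplectic 4-manifold, oriented by $\Omega\wedge\Omega$. We call $\Omega$ a {\it weak filling} of the contact structure $\xi=\ker\lambda$ on $\partial W$ if
\[
\lambda\wedge d\lambda>0\qquad\text{and}\qquad\lambda\wedge\Omega>0
\]
in the boundary orientation. In that case $TW|_{\partial W}$ is the symplectic direct sum of $\xi$ and a plane bundle trivialized by the kernel of $\Omega|_{\partial W}$. So if $L\subset\partial W$ is an oriented Legendrian knot, its tangent vector determines a trivialization of $TW|_L$. The {\it rotation number} $\rot_\Omega(\alpha)$ of a class $\alpha\in H_2(W,L;\zee)$ is the value on $\alpha$ of the first Chern class of $(TW,\Omega)$ relative to this trivialization. Being an integer, it is constant along any path of weak fillings of $\xi$.

For a surface $F\subset W$ bounded by $L$, let $\tb(F)$ be its self-intersection relative to the framing of $L$ by a vector field in $\partial W$ transverse to $\xi$. The slice-Bennequin inequality reads as follows.

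\begin{theorem}[Kronheimer-Mrowka, Mrowka-Rollin]\label{bennequin}
If $\Omega$ is a weak filling of $\xi$, and $F\subset W$ is a compact, connected, oriented, properly embedded surface bounded by a Legendrian knot, then
\[
\chi(F)+\tb(F)+|\rot_\Omega(F)|\leq 0.
\]
\end{theorem}

This is \cite[Theorem A]{MR} for the canonical spin$^c$ structure of $\Omega$, to which it applies by \cite[Theorem 1.1]{KM}. See also \cite{wu}.

\section{Knot Surgery and Rotation Numbers}\label{surgerysec}

Let $K$ be a fibered knot of genus $h$, with fiber $P$ and monodromy $\phi$ equal to the identity near $\partial P$. Passing from $Z$ to $Z_K$ then amounts to replacing the trivial disk bundle $T\times D\to T$ by the bundle $S^1\times E_K\to T$ with fiber $P$. The latter has monodromy $\phi$ along $U$ and trivial monodromy along $S^1$, and it is a product near its boundary. We regard $D$ and $P$ as the fibers over one point of $T$, so that $\partial D=\partial P$.

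\begin{lemma}\label{surgerylemma}
Let $L$ be a Legendrian knot for a contact structure $\xi$ on $Y$, and let $\alpha\in H_2(Z_K,L;\zee)$. There is a class $\alpha_0\in H_2(Z,L;\zee)$ with $\partial\alpha_0=\partial\alpha$ that has the following property. If $\Omega$ is any weak filling of $\xi$ on $Z$ for which $T$ is symplectic, then $Z_K$ has a symplectic form $\Omega_K$, equal to $\Omega$ near $Y$, such that
\[
\rot_{\Omega_K}(\alpha)=\rot_\Omega(\alpha_0)-2h\,(\alpha_0.T),
\]
where $T$ is oriented by $\Omega$.
\end{lemma}

\begin{proof}
The group $H_2(Z_K,Z^\circ)\cong H^2(S^1\times E_K)\cong\zee$ is generated by $P$. Hence $\alpha$ is represented by $C+kP$ for some integer $k$ and some 2-chain $C$ in $Z^\circ$. Let $\alpha_0$ be the class of $C+kD$, where $D$ and $P$ are oriented so as to have the same boundary. This class does not depend on $\Omega$.

By the symplectic neighborhood theorem and uniqueness of tubular neighborhoods, after an isotopy supported in $\Int Z$ we may assume that near $T\times D$ the form $\Omega$ is a sum $\Omega_T+\Omega_D$ of area forms on the factors. The isotopy does not affect rotation numbers. Orient $D$ by $\Omega_D$ and $P$ to match, changing the sign of $k$ if necessary, so that $k=\alpha_0.T$. Choose an area form $\Omega_P$ on $P$ that agrees with $\Omega_D$ near the boundary. By Moser's theorem we may isotope $\phi$, relative to a neighborhood of $\partial P$, so that it preserves $\Omega_P$. Then $\Omega_T+\Omega_P$ is a well-defined symplectic form on $S^1\times E_K$. Together with $\Omega|_{Z^\circ}$ it defines $\Omega_K$.

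Along either fiber $Q=D$ or $Q=P$, the tangent bundle of the 4-manifold is the symplectic direct sum of $TQ$ and a fixed tangent plane to $T$. Trivialize it over $\partial Q$ using the tangent vector to $\partial Q$ and a fixed vector in that plane. The relative Chern number of $Q$ is then $\chi(Q)$, while $C$ makes the same contribution for $\Omega$ as for $\Omega_K$. Therefore
\[
\rot_{\Omega_K}(\alpha)-\rot_\Omega(\alpha_0)=k\,(\chi(P)-\chi(D))=-2hk.\qedhere
\]
\end{proof}

\section{Contact structures on circle bundles}\label{contactsec}

We next perturb $\omega$ on $Z$ so that Lemma \ref{surgerylemma} applies in two ways.

\begin{prop}\label{fillingprop}
Let $L\subset Y$ be a circle that $p$ maps diffeomorphically onto a simple closed curve $a$ with $a.c\neq0$. There are a contact structure $\xi$ on $Y$ and symplectic forms $\Omega_+,\Omega_-$ on $Z$, inducing the same orientation as $\omega$, such that
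\begin{enumerate}
\item $L$ is Legendrian, and its contact framing is the framing given by the torus $p^{-1}(a)$;
\item every convex combination of $\Omega_+$ and $\Omega_-$ is symplectic and is a weak filling of $\xi$;
\item $\Omega_+$ and $\Omega_-$ restrict to area forms on $T$ of opposite signs.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\omega|_Y=p^*\sigma$, and orient $\Sigma$ by the area form $\sigma$. View $Y$ as a principal $\arr/\zee$-bundle, choosing the direction of the action so that $\theta\wedge\omega>0$ on $Y=\partial Z$ for every connection form $\theta$. Take an annulus $A=\arr/\zee\times[-1,1]$ around $a=\{y=0\}$, with coordinates $(x,y)$ for which $dy\wedge dx>0$, and let $A'=\{|y|\leq 1/2\}$. Trivialize $Y$ over $A$, with fiber coordinate $t$, so that $L=\{y=t=0\}$. Then $dt\wedge dy\wedge dx>0$.

\smallskip
{\it The contact forms.} Choose a 2-form $\rho$ on $\Sigma$ that is positive on $\Sigma\setminus\Int A'$ and has the form $r(y)\,dy\wedge dx$ on $A$. By adjusting $r$ on $|y|<1/2$ we can give $\rho$ any total integral. So we may assume that $p^*\rho=d\theta$ for a connection form $\theta$. After adding to $\theta$ an exact form from $\Sigma$, we have
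\[
\theta=dt+v(y)\,dx\quad\text{over }A,\qquad\text{where } v'=r.
\]
Over $\Sigma\setminus\Int A'$, both $\theta\wedge d\theta$ and $\theta\wedge\omega$ are positive.

For $|y|\geq1/2$ the path $(1,v(y))$ turns counterclockwise about the origin of $\arr^2$, since $v'>0$ there. Extend it over $|y|\leq 1/2$ to a smooth path $(u(y),w(y))$ that turns counterclockwise throughout, meaning that $uw'-wu'>0$, and that passes through $(1,0)$ at $y=0$. This is possible because the path may wind around the origin as many times as we please. Define $\lambda=u\,dt+w\,dx$ over $A$, and $\lambda=\theta$ elsewhere. Over $A$,
\[
\lambda\wedge d\lambda=(uw'-wu')\,dt\wedge dy\wedge dx>0,
\]
so $\lambda$ is a positive contact form on all of $Y$.

Let $b(y)\geq0$ be supported in $(-1,1)$ and positive for $|y|\leq1/2$, and put
\[
\lambda_s=\lambda+s\,b(y)\,dy.
\]
Since $d\lambda_s=d\lambda$, and $dy\wedge d\lambda=0$ over $A$, each $\lambda_s$ is a positive contact form. Along $L$ we have $\lambda_s=dt+s\,b(0)\,dy$. Its kernel contains $\partial_x$ and is transverse to $\partial_t$, so (1) holds for $\xi=\ker\lambda_s$, whatever the value of $s$.

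\smallskip
{\it The symplectic forms.} The tori $p^{-1}(a)$ and $p^{-1}(c)$ are linearly independent in $H_2(Y;\arr)$. Indeed, their intersection numbers with $L$ are $0$ and $\pm a.c$, while those with a lift of $c$ are $\pm a.c$ and $0$. The map $H_2(Y;\arr)\to H_2(Z;\arr)$ is injective, because $H_3(Z,Y;\arr)\cong H^1(Z;\arr)=0$. Hence $p^{-1}(a)$ and $T$ are independent in $H_2(Z;\arr)$, and the restriction
\[
H^2(Z;\arr)\to H^2(p^{-1}(A)\sqcup T;\arr)=\arr^2
\]
is onto. It follows that every closed 2-form on $p^{-1}(A)\sqcup T$ is the pullback of a closed 2-form on $Z$: match the cohomology class first, then correct by an exact form. Fix an area form $\tau$ on $T$, and choose closed forms $\eta_\pm$ on $Z$ with
\[
\eta_\pm|_{p^{-1}(A)}=dx\wedge dt,\qquad \eta_\pm|_T=\pm\tau.
\]
Set $\Omega_\pm=\omega+\epsilon\eta_\pm$ with $\epsilon>0$. Since $\omega|_T=0$, condition (3) holds.

\smallskip
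{\it The constants.} On $Y$ we have $b\,dy\wedge\omega=0$, both factors being pulled back from $\Sigma$. Thus
\begin{equation}\label{domination}
\lambda_s\wedge\Omega_\pm=\bigl(\lambda\wedge\omega+\epsilon\,\lambda\wedge\eta_\pm\bigr)+s\,\epsilon\,b(y)\,dt\wedge dy\wedge dx.
\end{equation}
Fix $\epsilon$ so small that all convex combinations of $\Omega_\pm$ are symplectic with the orientation of $\omega$, and that the expression in parentheses is positive over the compact set $\Sigma\setminus\Int A'$, where $\lambda=\theta$. For $s>0$ the last term of \eqref{domination} is nonnegative everywhere and positive over the compact set $A'$. So for $s$ large enough, $\lambda_s\wedge\Omega_\pm>0$ on all of $Y$. This inequality passes to convex combinations, which proves (2).
\end{proof}

\section{Membranes}\label{membranesec}

\begin{proof}[Proof of Theorem \ref{membranethm}]
Apply Proposition \ref{fillingprop} to $L=\partial F$ to obtain $\xi$ and $\Omega_\pm$. By part (1), $\tb(F)=e(F)$. Let $\alpha_0\in H_2(Z,L;\zee)$ be the class that Lemma \ref{surgerylemma} associates to $\alpha=[F]$. By part (2), $\rot_{\Omega_+}(\alpha_0)$ and $\rot_{\Omega_-}(\alpha_0)$ have a common value $R$. Orient $T$ by $\Omega_+$ and put $k=\alpha_0.T$. As $T$ is parallel to $p^{-1}(c)$, we have $|k|=|L.p^{-1}(c)|=|a.c|$.

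By part (3) and Lemma \ref{surgerylemma}, $Z_K$ carries two weak fillings of $\xi$, for which the rotation numbers of $F$ are $R-2hk$ and $R+2hk$. At least one of these has absolute value at least $2h|k|$. Theorem \ref{bennequin} for that filling gives $\chi(F)+e(F)+2h\,|a.c|\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $S\subset X$ be a closed connected oriented surface of positive genus with simply-connected complement. There is a membrane over every simple closed curve on $S$: lift the curve to the boundary of the exterior, span the lift by an immersed disk, and resolve the double points. We may therefore define $\mu(S)$ to be the least integer $m$ such that $H_1(S;\que)$ is spanned by curves that have membranes $F$ with
\[
|e(F)|-\chi(F)\leq m.
\]
By uniqueness of tubular neighborhoods, a diffeomorphism $(X,S)\to(X,S')$ can be isotoped so that it identifies the exteriors and is a map of circle bundles on their boundaries. It then takes membranes to membranes, preserving $\chi$ and $|e|$, regardless of its effect on orientations. So $\mu(S)$ depends only on the diffeomorphism type of $(X,S)$.

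By Lemma \ref{toplemma}, $\mu(\Sigma_K)$ is defined for every knot $K$. Since $c$ is nonseparating, any family of curves spanning $H_1(\Sigma_K;\que)$ includes one with $a.c\neq0$. Theorem \ref{membranethm} thus shows that
\[
\mu(\Sigma_K)\geq 2h\qquad\text{whenever $K$ is fibered of genus $h$.}
\]
Now proceed inductively from $\Sigma_0$. Given $\Sigma_{n-1}$, choose $h\geq 1$ with $2h>\mu(\Sigma_{n-1})$. Let $\Sigma_n$ be the result of rim surgery on $\Sigma_0$ using the $(2,2h+1)$ torus knot, which is fibered of genus $h$. Then
\[
\mu(\Sigma_0)<\mu(\Sigma_1)<\mu(\Sigma_2)<\cdots,
\]
so no two of the pairs $(X,\Sigma_n)$ are diffeomorphic. By Lemma \ref{toplemma} the surfaces are all homologous and the pairs are all homeomorphic.
\end{proof}

\end{document}
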